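\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\met}{\mathfrak g}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Realization of Conjugate Points]{On the Realization of Conjugate Points
along semi-Riemannian Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piccione and Tausk \cite{PT} proved that every compact subset of $]a,b]$ is the set of
conjugate instants of a spacelike Lorentzian geodesic. We determine all possible
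configurations of conjugate points, including multiplicities, signatures and Maslov
indices, in every dimension and index. In dimension at least four, if the normal bundle is
indefinite, each configuration occurs in an Einstein manifold with prescribed Einstein
constant. In particular, every compact set occurs in a four-dimensional vacuum spacetime.
We also determine the multiplicities that occur in stationary spacetimes, and disprove a
conjecture of Javaloyes and Piccione.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Conjugate points cannot accumulate along a Riemannian geodesic, nor along a causal
Lorentzian geodesic (see \cite{BEE}). Helfer \cite{Hel} discovered that along a spacelike
geodesic they can fill a segment. Piccione and Tausk \cite[Theorem~3.4]{PT} then showed
that any compact set $F\subset\left]a,b\right]$ is the set of conjugate instants of a
spacelike geodesic $\gamma:[a,b]\to M$ in some conformally flat Lorentzian $3$-manifold.

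Two questions remain. First, the conjugate points in that theorem have multiplicity one and
signature zero. It is observed in \cite{PT} that the method gives other examples, but not
which configurations are possible. Second, the metrics satisfy no field equation, and one
may hope that natural geometric hypotheses restore discreteness. In this direction,
Giannoni, Masiello, Piccione and Tausk \cite{GMPT} asked whether conjugate points can
accumulate in the presence of a timelike Jacobi field (see also \cite{JMP}). Javaloyes and
Piccione \cite[Section~5]{JP} conjectured that in a stationary Lorentzian manifold every
conjugate point is nondegenerate, hence isolated, and contributes its multiplicity to the
Maslov index.

The Jacobi fields that vanish at $a$ define a curve $\ell$ of Lagrangian subspaces, and
conjugate instants are those at which $\ell$ meets a fixed Lagrangian $L_0$ nontrivially
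(see \cite{Hel,MPT}). In \cite{PT} geodesics are described by a related curve, whose
derivative has to be nondegenerate at every instant. We work instead with an arbitrary
curve $\ell$, up to time dependent symplectomorphisms that preserve $L_0$. We prove that
the only obstruction to realizing such a class by a geodesic is pointwise linear algebra
(Theorem~\ref{thm:abstract}). As a consequence, a function $m:[a,b]\to\{0,\dots,p+q\}$
with $m(a)=p+q$ gives the multiplicities along some geodesic whose normal bundle has $p$
positive and $q$ negative directions if and only if
\[
\limsup_{s\to t,\ s\ne t}m(s)\le\min\{p,\ q,\ m(t),\ p+q-m(t)\}
\qquad\text{for all }t\in[a,b]
\]
(Theorem~\ref{thm:main}).

As to the second question, we show that when $p,q\ge1$ and $\dim M\ge4$ the Einstein
equation $\Ric=\lambda\met$ imposes no further restriction, whatever the value of
$\lambda$ (Theorem~\ref{thm:einstein}). Stationarity imposes exactly one further
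restriction on the multiplicities, and none on the set of conjugate instants
(Theorem~\ref{thm:static}). This answers the question of \cite{GMPT} and disproves both
assertions of the conjecture in \cite{JP}.

A metric with infinitely many conjugate points on a compact geodesic segment is not
analytic, so the Cauchy--Kovalevskaya theorem cannot be applied directly to produce the
Einstein examples. We use metrics that are analytic in all variables but one. They belong
to Kundt's class, and we borrow from its theory the grading by boost weight \cite{CHPP,PZ}
and the link with near-horizon geometries \cite{LSW}. The closest existence results known
to us are those of Chru\'sciel and Cong \cite{CC}, who realize Lorentzian vacuum jets
given at a point or along a spacelike submanifold of codimension two.

\section{The symplectic setup}\label{sec:setup}

Smooth means $C^\infty$. The coindex, index and nullity of a symmetric bilinear form are
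denoted by $n_+$, $n_-$ and $n_0$. The form has \emph{type} $(p,q)$ if $n_+=p$, $n_-=q$ and
$n_0=0$. Throughout, $n=p+q\ge1$. A non lightlike geodesic $\gamma:[a,b]\to(M,\met)$ has
\emph{type} $(p,q)$ if the metric on its normal bundle does, so that $\dim M=n+1$.

In a parallel normal frame the Jacobi equation becomes a \emph{Morse--Sturm system}
$v''=R(t)v$ in $\R^n$. Here $R$ is smooth and symmetric with respect to a constant form $g$
of type $(p,q)$, and
\begin{equation}\label{eq:trR}
\tr R=-\Ric(\dot\gamma,\dot\gamma).
\end{equation}

Endow $V=\R^n\oplus{\R^n}^*$ with the symplectic form
$\omega\big((v_1,\alpha_1),(v_2,\alpha_2)\big)=\alpha_2(v_1)-\alpha_1(v_2)$. Let $\Lambda$
be its Lagrangian Grassmannian and let $L_0=\{0\}\oplus{\R^n}^*$. The map
$X\mapsto H_X=\omega(X\cdot,\cdot)$ identifies $\mathrm{sp}(V)$ with the symmetric forms
on $V$. For $z=(v,\alpha)$ we have
\[
X=\begin{pmatrix}A&B\\C&-A^*\end{pmatrix},\qquad
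H_X(z,z)=B(\alpha,\alpha)+2\alpha(Av)-C(v,v).
\]
A \emph{symplectic system} is an equation $z'=X(t)z$ with $X:[a,b]\to\mathrm{sp}(V)$
smooth. Its \emph{Lagrangian curve} is $\ell_X(t)=\{z(t):z'=Xz,\ z(a)\in L_0\}$. With
$\alpha=gv'$, a Morse--Sturm system is the case $A=0$, $B=g^{-1}$, $C=gR$; this defines the
Lagrangian curve of a geodesic.

A \emph{gauge transformation} is a smooth curve $\phi:[a,b]\to\mathrm{Sp}(V)$ with
$\phi(t)L_0=L_0$. It takes $X$ to the system $\phi X\phi^{-1}+\phi'\phi^{-1}$, whose
Lagrangian curve is $\phi\,\ell_X$. We use two known facts.
\begin{itemize}
\item[(F1)] Every Morse--Sturm system is the Jacobi equation of a geodesic, which can be
taken spacelike or timelike (\cite{Hel}, \cite[Lemma~2.1]{PT}).
\item[(F2)] If $B(t)$ has type $(p,q)$ for all $t$, some gauge transformation takes $X$ to
a Morse--Sturm system with $g$ of type $(p,q)$ (\cite[Lemma~2.4]{PT}).
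\end{itemize}

Now let $\ell:[a,b]\to\Lambda$ be any smooth curve. Its derivative is the symmetric form on
$\ell(t)$ given by $\ell'(t)(z(t),z(t))=\omega(z'(t),z(t))$, where $z$ is any smooth section
of $\ell$. Since $\ell(t)$ is its own $\omega$-orthogonal, the flow of $X$ preserves $\ell$
exactly when
\begin{equation}\label{eq:preserve}
H_{X(t)}\vert_{\ell(t)}=\ell'(t)\qquad\text{for all }t.
\end{equation}
We put
\[
K_t=\ell(t)\cap L_0,\qquad m(t)=\dim K_t,\qquad\Gamma_t=\ell'(t)\vert_{K_t}.
\]
We call $m$ the \emph{multiplicity function} and, following \cite{RS}, we call $\Gamma_t$
the \emph{crossing form}. For a geodesic, $m(a)=n$, and for $t>a$ the number $m(t)$ is the
multiplicity of $t$ as a conjugate instant. Moreover $\Gamma_t=g^{-1}\vert_{K_t}$. The
\emph{signature} of the conjugate instant is $n_+(\Gamma_t)-n_-(\Gamma_t)$, and the instant
is \emph{nondegenerate} if $\Gamma_t$ is.

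\begin{defin}
Two curves $\ell,\tilde\ell$ in $\Lambda$ are \emph{equivalent} if $\tilde\ell=\phi\,\ell$
for some gauge transformation $\phi$.
\end{defin}

Equivalent curves have the same multiplicity function. Their crossing forms are isometric,
because $\omega(\phi'z,\phi z)=0$ for $z\in L_0$. Their Maslov indices relative to $L_0$
agree on every subinterval, as one sees by deforming $\phi$ to a constant.

For a Morse--Sturm system, at the instants where $m=0$ we can write
$\ell(t)=\{(v,gU(t)v):v\in\R^n\}$, where $U$ is $g$-symmetric and $U'+U^2=R$. If
$m(t_0)=n$, then $U=J'J^{-1}$ with $J''=RJ$, $J(t_0)=0$, $J'(t_0)=\Id$. Since
$J''(t_0)=0$, this gives
\begin{equation}\label{eq:pole}
U(t)=(t-t_0)^{-1}\Id+(t-t_0)U_1(t),\qquad U_1\text{ smooth near }t_0.
\end{equation}

For an integer valued function $m$ on $[a,b]$ we write
$m^*(t)=\limsup_{s\to t,\,s\ne t}m(s)$. Our first lemma refines the familiar fact that
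nondegenerate crossings are isolated.

\begin{lem}\label{lem:accum}
Every smooth curve in $\Lambda$ satisfies $m^*(t)\le n_0(\Gamma_t)$.
\end{lem}
\begin{proof}
Take a Lagrangian $L_1$ transverse to $L_0$ and to $\ell(t)$. For $s$ near $t$, the space
$\ell(s)$ is the graph of a map $T_s:L_0\to L_1$. The symmetric form
$\Sigma_s=\omega(T_s\cdot,\cdot)$ on $L_0$ has kernel $K_s$, and
$\Gamma_t=\Sigma_t'\vert_{K_t}$. Choose $s_j\to t$, $s_j\ne t$, such that the spaces
$K_{s_j}$ have dimension $m^*(t)$ and converge to a space $K$. Then $K\subset K_t$. For
$x_j\in K_{s_j}$ and $y\in K_t$ we have $(\Sigma_{s_j}-\Sigma_t)(x_j,y)=0$. Dividing by
$s_j-t$ and passing to the limit, we find $K\subset\ker\Gamma_t$.
\end{proof}

\begin{lem}\label{lem:witt}
Let $\Gamma$ be a symmetric form on a subspace $K\subset L_0$, and let $\mathcal B$ be the
set of forms of type $(p,q)$ on $L_0$ that extend $\Gamma$.
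\begin{itemize}
\item[(a)] $\mathcal B$ is nonempty if and only if
\begin{equation}\label{eq:adm}
n_+(\Gamma)+n_0(\Gamma)\le p,\qquad n_-(\Gamma)+n_0(\Gamma)\le q.
\end{equation}
\item[(b)] Let $B\in\mathcal B$, and let $P\in\mathrm{GL}(L_0)$ satisfy $P\vert_K=\Id$ and
$\det P<0$. Then every path component of $\mathcal B$ contains $B$ or $P^*B$.
\item[(c)] If $K=\{0\}$ or $K=L_0$, then $\mathcal B$ has at most one path component.
\end{itemize}
\end{lem}
\begin{proof}
For a form of type $(p,q)$, positive and negative semidefinite subspaces have dimensions at
most $p$ and $q$, respectively. So \eqref{eq:adm} is necessary. If it holds, embed
$(K,\Gamma)$ in a space of type $(p,q)$, using one hyperbolic plane for each vector of a
basis of $\ker\Gamma$. This proves (a).

By Witt's extension theorem, the group $\{P\in\mathrm{GL}(L_0):P\vert_K=\Id\}$ acts
transitively on $\mathcal B$. Its elements of positive determinant form a path connected
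subgroup, which gives (b). For $K=\{0\}$, apply (b) to a reflection that preserves $B$. The
case $K=L_0$ is trivial.
\end{proof}

\begin{defin}
A smooth curve $\ell:[a,b]\to\Lambda$ is \emph{$(p,q)$-admissible} if $\ell(a)=L_0$ and
$\Gamma_t$ satisfies \eqref{eq:adm} for every $t\in[a,b]$.
\end{defin}

\begin{teo}[characterization of configurations of conjugate points]\label{thm:abstract}
A smooth curve $\ell:[a,b]\to\Lambda$ is equivalent to the Lagrangian curve of a geodesic
of type $(p,q)$ if and only if it is $(p,q)$-admissible. The geodesic can be taken
spacelike or timelike.
\end{teo}
\begin{proof}
Necessity follows from $\Gamma_t=g^{-1}\vert_{K_t}$ and Lemma~\ref{lem:witt}(a).

Let $\ell$ be admissible. The spaces
$\mathcal E_t=\{X\in\mathrm{sp}(V):H_X\vert_{\ell(t)}=\ell'(t)\}$ form a smooth affine
bundle $\mathcal E$ over $[a,b]$. Let $\mathcal U\subset\mathcal E$ be the open set where
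$B=H_X\vert_{L_0}$ has type $(p,q)$. By \eqref{eq:preserve}, (F1) and (F2), it suffices to
find a smooth section of $\mathcal U$.

Symmetric forms on two subspaces have a common extension to $V$ as soon as they agree on
the intersection. Hence $X\mapsto B$ is an affine surjection from $\mathcal E_t$ onto the
space of extensions of $\Gamma_t$ to $L_0$. So $\mathcal U_t$ is nonempty, and its path
components are the preimages of those of the set $\mathcal B$ associated with $\Gamma_t$.

We claim that near each $t_0$ there are smooth sections $X_+,X_-$ of $\mathcal U$ such
that, for all $t$ near $t_0$, each path component of $\mathcal U_t$ contains $X_+(t)$ or
$X_-(t)$. A local section $X_+$ exists by openness. If $\ell(t_0)=L_0$, then $\Gamma_{t_0}$
is nondegenerate by \eqref{eq:adm}, so $K_t=\{0\}$ for nearby $t\ne t_0$. By
Lemma~\ref{lem:witt}(c) we may take $X_-=X_+$.

If $\ell(t_0)\ne L_0$, choose smooth local sections $e$ of $L_0$ and $f$ of $\ell$ with
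$\omega(f,e)=1$. Let $\phi(t)$ be $-\Id$ on the symplectic plane spanned by $e(t)$ and
$f(t)$, and $\Id$ on its $\omega$-orthogonal. Then $\phi(t)$ is symplectic and preserves
both $L_0$ and $\ell(t)$. On $L_0$ it is a reflection that fixes $K_t$ pointwise. The flow
of $X_-=\phi X_+\phi^{-1}+\phi'\phi^{-1}$ preserves $\phi\,\ell=\ell$, and the block $B$ of
$X_-$ is the pull-back of that of $X_+$ by this reflection. The claim now follows from
Lemma~\ref{lem:witt}(b).

Take a partition $a=t_0<\dots<t_k=b$ such that the claim holds on each closed subinterval.
Going from left to right, choose one of the two sections on each subinterval, so that the
two values at each interior point $t_j$ are joined by a path in $\mathcal U_{t_j}$.
Trivialize $\mathcal E$. By compactness, a neighborhood of that path lies in $\mathcal U_t$
for all $t$ near $t_j$. We can therefore remove each jump by running through the path in a
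short time interval. This gives a continuous section of $\mathcal U$, and any sufficiently
close smooth approximation is again a section of $\mathcal U$.
\end{proof}

\section{Conjugate points in Einstein manifolds}\label{sec:einstein}

By \eqref{eq:trR}, the function $\tr R$ is constant in an Einstein manifold. We first show
that this trace can be prescribed without changing the equivalence class of the Lagrangian
curve. We then show that it is the only obstruction to an Einstein version of (F1).

\begin{prop}\label{prop:trace}
Let $p,q\ge1$ and $n\ge3$. Given a Morse--Sturm system with $g$ of type $(p,q)$ and a
smooth function $\rho:[a,b]\to\R$, there is a Morse--Sturm system $v''=\tilde Rv$, with the
same $g$ and an equivalent Lagrangian curve, such that $\tr\tilde R=\rho$.
\end{prop}
\begin{proof}
Let $X$ be the given system and $\ell$ its curve. Let $\mathcal M$ be the
$C^\infty([a,b])$-module of smooth curves $Y$ in $\mathrm{sp}(V)$ such that $H_{Y(t)}$
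vanishes on $L_0$ and on $\ell(t)$. For $Y\in\mathcal M$ write
\begin{gather*}
Y=\begin{pmatrix}A&0\\C&-A^*\end{pmatrix},\qquad S=\tfrac12(A+g^{-1}A^*g),\\
\mathcal Q(Y)=\tr(S^2),\qquad\mathcal L(Y)=\tr(g^{-1}C).
\end{gather*}
We also write $\mathcal Q(\cdot,\cdot)$ for the bilinear form of $\mathcal Q$. By
\eqref{eq:preserve}, the curve of $X+Y$ is again $\ell$. Let $Z$ solve $Z'=Z(S-A)$,
$Z(a)=\Id$; it is $g$-orthogonal. Differentiating twice, one checks that the gauge
transformation $(v,\alpha)\mapsto\big(Zv,{Z^*}^{-1}(\alpha+gSv)\big)$ takes $X+Y$ to the
Morse--Sturm system with
\[
\tilde R=Z\big(R+g^{-1}C+S'+S^2+SA-AS\big)Z^{-1}.
\]
Thus, with $f=\rho-\tr R$, we have to find $Y\in\mathcal M$ such that
\begin{equation}\label{eq:trace}
(\tr A)'+\mathcal Q(Y)+\mathcal L(Y)=f.
\end{equation}

Let $e_1=(0,\beta)\in L_0$ and let $e_2=(w,\alpha)$ be a smooth section of $\ell$. Then
$Yz=\omega(z,e_1)e_2+\omega(z,e_2)e_1$ defines an element of $\mathcal M$ with
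$Av=\beta(v)w$. So, at a given instant, $A(t)$ can be any endomorphism with image in the
projection $N_t\subset\R^n$ of $\ell(t)$. This subspace has codimension $m(t)$. In
particular, by a partition of unity, for each compact interval on which $m<n$ there is
$Y_0\in\mathcal M$ whose block $A$ has trace $1$ on that interval.

\smallskip\noindent\emph{Step 1: local solutions.}
If $m(t_0)<n$, the substitution $Y=\theta Y_0$ turns \eqref{eq:trace} into a Riccati
equation for the function $\theta$, which has a solution near $t_0$.

Suppose that $m(t_0)=n$. If $\theta$ is smooth and $\theta(t_0)=0$, then $A=\theta\,\Id$
and $C=2\theta gU$ are smooth near $t_0$ by \eqref{eq:pole}, and $H_Y$ vanishes on $\ell$.
With $\mu=\frac1n\tr U$, equation \eqref{eq:trace} becomes
\[
(\theta+\mu)'+(\theta+\mu)^2=k,\qquad k=f/n+\mu'+\mu^2.
\]
The function $k$ is smooth at $t_0$ by \eqref{eq:pole}. Solve $\varphi''=k\varphi$ with
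$\varphi(t_0)=0$, $\varphi'(t_0)=1$. Then $\varphi'/\varphi$ also has an expansion of the
form \eqref{eq:pole}. Hence $\theta=\varphi'/\varphi-\mu$ is smooth, vanishes at $t_0$ and
solves the equation.

Put $\nu=\min\{p,q\}$. The set $T=\{m>\nu\}\cup\{b\}$ contains $a$, and it is finite by
Lemma~\ref{lem:accum} and \eqref{eq:adm}. Cut off local solutions at the points of $T$, add
them, and pass to the resulting Morse--Sturm system. We may thus assume that $f=0$ near
$T$. It is then enough to prove the following: if $m\le\nu$ on $[c,d]$ and $f$ vanishes
near $c$ and $d$, then \eqref{eq:trace} has a solution on $[c,d]$ that vanishes near $c$
and $d$.

\smallskip\noindent\emph{Step 2: piecewise solutions with $\tr A=0$.}
Fix $t\in[c,d]$. The trace form $\tr(S_1S_2)$ is nondegenerate on the $g$-symmetric
endomorphisms. The orthogonal of the space $\{S(t):Y\in\mathcal M\}$ consists of those that
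vanish on $N_t$. So this space has codimension
\[
\tfrac12m(t)(m(t)+1)\le\tfrac12\nu(\nu+1)<pq,
\]
where we use $\nu\ge1$ and $\max\{p,q\}\ge2$. On traceless $g$-symmetric endomorphisms the
trace form has index $pq$ and coindex $\frac12p(p+1)+\frac12q(q+1)-1\ge pq$. Therefore
$\mathcal Q(Y)(t)$ takes both signs on elements with $\tr A(t)=0$. Replacing $Y$ by
$Y-(\tr A)Y_0$, we may take these elements with $\tr A\equiv0$ on $[c,d]$.

Near $t$, two such elements of opposite signs span a plane on which $\mathcal Q$ has type
$(1,1)$. Choose a smooth basis $Y_1,Y_2$ of it with $\mathcal Q(xY_1+yY_2)=xy$. For
$s\in\R$ set
\[
Y^s=xY_1+yY_2,\qquad x=1-\mathcal L(Y_2),\qquad y=f-s-x\,\mathcal L(Y_1).
\]
Then $\mathcal Q(Y^s)+\mathcal L(Y^s)=f-s$. Using a finite partition of $[c,d]$, we obtain
a bounded, piecewise smooth $Y^s$ on all of $[c,d]$ with this property. It is affine in $s$
and has $\tr A=0$.

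\smallskip\noindent\emph{Step 3: smoothing.}
Let $\chi:[c,d]\to[0,1]$ be smooth and zero near the partition points, including $c$ and
$d$. For $Y=\chi Y^s+\theta Y_0$, equation \eqref{eq:trace} reads
\begin{equation}\label{eq:riccati}
\theta'+\mathcal Q(Y_0)\theta^2+\big(\mathcal L(Y_0)+2\chi\mathcal Q(Y_0,Y^s)\big)\theta
=f-\chi^2\mathcal Q(Y^s)-\chi\mathcal L(Y^s).
\end{equation}
We impose $\theta(c)=0$. If $\chi$ is replaced by $1$, the right hand side becomes $s$.
For some $\delta>0$ and all $|s|\le\delta$, the solution of this limiting equation exists
on $[c,d]$. Regarding the equation as a linear one, $\theta'+\kappa\theta=s$, we see that
$\theta(d)$ has the sign of $s$.

As the measure of $\{\chi\ne1\}$ tends to zero, the coefficients of \eqref{eq:riccati}
converge in $L^1$ to those of the limiting equation, uniformly for $|s|\le\delta$. By
Gronwall's inequality we can fix $\chi$ so that the solution of \eqref{eq:riccati} exists
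on $[c,d]$ for all $|s|\le\delta$, and $\pm\theta(d)>0$ for $s=\pm\delta$. For some
intermediate $s$ we have $\theta(d)=0$. The right hand side of \eqref{eq:riccati} vanishes
near $c$ and $d$, so by uniqueness $\theta$ does too. Then $Y$ is the required smooth
solution.
\end{proof}

From here to the end of the section, $d=n-1\ge2$ and
$\eta=\sum_{i=1}^d\epsilon_i(\dd x^i)^2$ with $\epsilon_i=\pm1$. For $c\in\R$, the metric
$\sigma_c=2\,\dd u\,\dd r+cr^2\dd u^2$ on $\R^2$ has constant curvature $c$.

\begin{lem}\label{lem:warped}
Given $\lambda\in\R$, there are a function $w=1+O(|x|^2)$ and a metric
$h=\eta+O(|x|^2)$ in the variables $x$, both analytic in $(c,x)$ near
$\R\times\{0\}\subset\R\times\R^d$, such that $G_c=w^2\sigma_c+h$ satisfies
$\Ric=\lambda G_c$ for every $c$.
\end{lem}
\begin{proof}
Let $w_0$, a function of $c$ and of the coordinate $x^2$, solve
\[
2c\,w_0^{-2}-\epsilon_2\big(4w_0''/w_0+2(w_0'/w_0)^2\big)=d\lambda,
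\qquad w_0(0)=1,\quad w_0'(0)=0.
\]
This says that $w_0^2\sigma_c+\sum_{i\ge2}\epsilon_i(\dd x^i)^2$ has scalar curvature
$d\lambda$. We look for $h=\epsilon_1(\dd x^1)^2+\sum_{i,j\ge2}h_{ij}\dd x^i\dd x^j$. For a
warped product, the tensor $E=\Ric-\lambda G_c$ is
\[
E=\big(c-w\Delta_hw-h(\nabla w,\nabla w)-\lambda w^2\big)\sigma_c
+\big(\Ric_h-2w^{-1}\nabla^2w-\lambda h\big).
\]
Require the first bracket, and the components $i,j\ge2$ of the second, to vanish. These
equations can be solved for $\partial_1^2w$ and $\partial_1^2h_{ij}$. Apply the
Cauchy--Kovalevskaya theorem, with $c$ as an extra variable and with the data $w=w_0$,
$h_{ij}=\eta_{ij}$, $\partial_1w=\partial_1h_{ij}=0$ on $x^1=0$.

The only components of $E$ left are $E_{1i}$, $1\le i\le d$. The hypersurface $x^1=0$ is
totally geodesic. On it, the Codazzi equation gives $E_{1i}=0$ for $i\ge2$. By the Gauss
equation its scalar curvature is $d\lambda-\epsilon_1E_{11}$, so $E_{11}=0$ there too. The
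Bianchi identity $\dv E=\frac12\dd\tr E$ is a homogeneous linear first order system for the
$E_{1i}$, which can be solved for their $x^1$-derivatives. By analyticity, $E=0$.
\end{proof}

Let $I$ be a compact interval. Denote by $\mathcal A$ the algebra of real functions
$f(u,x)$ that extend smoothly, and holomorphically in $x$, to the product of $I$ with some
polydisc about $0\in\mathbb C^d$.

\begin{lem}\label{lem:CK}
Consider a square linear system $h^{ij}\partial_i\partial_j\psi+b^i\partial_i\psi+e\psi=f$
whose coefficients and right hand side have entries in $\mathcal A$, with
$h^{ij}(u,0)=\eta^{ij}$. Let $\psi_2$ be a polynomial of degree at most two in $x$, smooth
in $u$, which satisfies the system at $x=0$. Then there is a solution
$\psi=\psi_2+O(|x|^3)$ with entries in $\mathcal A$.
\end{lem}
\begin{proof}
For each $u$, solve the system with the Cauchy data of $\psi_2$ on $x^1=0$. The successive
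approximations in the linear Cauchy--Kovalevskaya theorem (see \cite[Section~9.4]{Hor})
converge on a polydisc independent of $u$, and they do so uniformly under small bounded
holomorphic perturbations of the coefficients and data. Hence the solution depends
holomorphically on these in the supremum norm, and so it is smooth in $u$. The Cauchy data
fix the $2$-jet at $x=0$ except for $\partial_1^2\psi$, which is fixed by the equation.
\end{proof}

\begin{prop}\label{prop:kundt}
Let $n\ge3$, $\epsilon=\pm1$ and $\lambda\in\R$. Consider a Morse--Sturm system in $\R^n$
such that $\epsilon g$ is not positive definite and $\tr R\equiv-\epsilon\lambda$. Then it
is the Jacobi equation of a geodesic $\gamma$, with $\met(\dot\gamma,\dot\gamma)=\epsilon$,
in a smooth $(n+1)$-dimensional manifold $(M,\met)$ with $\Ric=\lambda\met$.
\end{prop}
\begin{proof}
Extend $R$, keeping its symmetry and its trace, to a compact interval $I$ with $[a,b]$ in
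its interior. Choose linear coordinates $y=(r,x)\in\R\times\R^d$ in which
$g=-\epsilon\,\dd r^2+\eta$, and write
\[
g(R(u)y,y)=c(u)r^2+r\beta_u(x)+\kappa_u(x),
\]
with $\beta_u$ linear and $\kappa_u$ quadratic. In the coordinates $(u,r,x)$ we look for
\[
\met=k_0+k_1+k_2,\qquad k_1=2W_i\,\dd x^i\dd u+rP\,\dd u^2,\qquad k_2=N\dd u^2.
\]
Here $k_0$ is obtained by putting $c=c(u)$ in the coefficients of $G_c$, and the unknowns
$W_i,P,N$ lie in $\mathcal A$. Since $\det\met=-w^4\det h$, this is a metric for small $x$.

\smallskip\noindent\emph{Step 1: the grading.}
We consider tensors whose components are polynomials in $r$ with coefficients in
$\mathcal A$. Give weight $1$ to $r,\dd r,\partial_u$, weight $-1$ to $\dd u,\partial_r$,
and weight $0$ to $\dd x^i,\partial_i$ and the elements of $\mathcal A$. Weights add under
tensor products and are preserved by contractions. In the coordinate derivative of a
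tensor, the terms that differentiate in $r$ or $x$ preserve the weight, and the term that
differentiates in $u$ lowers it by one.

Functions have weight at least $0$. One-forms have weight at least $-1$, attained only by
$\mathcal A\,\dd u$. Two-tensors have weight at least $-2$, and the symmetric covariant
ones of weights $-1$ and $-2$ are exactly those of the form $k_1$ and $k_2$. Both $k_0$ and
$k_0^{-1}$ have weight $0$, so the Neumann series for $\met^{-1}$ is finite. It follows
that $E=\Ric-\lambda\met$ is a sum $E_0+E_1+E_2$, with $E_j$ of weight $-j$.

The term $E_0$ is computed from $k_0$ by ignoring $u$-derivatives, so $E_0=0$ by
Lemma~\ref{lem:warped}. Collecting the terms of the other two weights, we get
\[
E_1=\mathcal Dk_1+T_1,\qquad E_2=\mathcal Dk_2+T_2,
\]
where $T_1$ depends only on $k_0$, and $T_2$ only on $k_0$ and $k_1$. At $u=u_0$, the
operator $\mathcal D$ is the linearization of $\Ric-\lambda\met$ at $G_{c(u_0)}$, applied
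to the tensor with coefficients frozen at $u_0$. A subscript $0$ will denote operators
frozen in this way. By the usual formula for the variation of the Ricci tensor,
\begin{equation}\label{eq:lin}
\tr_0k=0,\ \ \dv_0k=0\quad\Longrightarrow\quad
-2\mathcal Dk=\Box_0k+(\text{terms of order zero in }k),
\end{equation}
where $\Box_0$ is the trace of the second covariant derivative.

For reasons of weight, $\tr_0k_1$, $\tr_0k_2$ and $\dv_0k_2$ vanish, and $\dv_0k_1$ is a
multiple of $\dd u$. Since $\partial_u$ is a Killing field of $G_c$, the coefficient is the
divergence of the one-form $k_1(\partial_u,\cdot)$. With $W=W_i\dd x^i$ this gives
\begin{equation}\label{eq:div}
\dv_0k_1=w^{-2}\big(P+\dv_h(w^2W)\big)\dd u.
\end{equation}

\smallskip\noindent\emph{Step 2: the equation $E_1=0$.}
Set $P=-\dv_h(w^2W)$, so that \eqref{eq:lin} applies to $k_1$. The components $(E_1)_{ui}$
do not depend on $r$, so we evaluate them at $r=0$. There $k_1$ and its first derivatives
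in $r,x$ involve only $W$ and its first derivatives. Hence $(E_1)_{ui}=0$ is a system for
$W$ of the kind in Lemma~\ref{lem:CK}.

Take $\psi_2=\eta(x,x)\,\xi+\zeta(x)\,\eta(x,\cdot)$, with covectors $\xi(u),\zeta(u)$. Then
\[
\Delta_\eta\psi_2=2d\,\xi+2\zeta,\qquad\dv_\eta\psi_2=2\xi(x)+(d+1)\zeta(x).
\]
The system at $x=0$ prescribes the first expression. Since $4-2d(d+1)\ne0$, we can also
make the second equal to $-\beta_u(x)$. Lemma~\ref{lem:CK} gives a solution with
\[
W=O(|x|^2),\qquad P=\beta_u(x)+O(|x|^2).
\]

Now $E_1=rP_1\dd u^2$ for some $P_1\in\mathcal A$. Whatever $N$ is, $\tr_\met E=0$ for
reasons of weight, so the Bianchi identity gives $\dv_\met E=0$. The part of weight $-1$ of
this equation is $\dv_0E_1=0$. By \eqref{eq:div} applied to $E_1$, we get $P_1=0$.

\smallskip\noindent\emph{Step 3: the equation $E_2=0$.}
By \eqref{eq:lin}, this is a scalar equation for $N$ of the kind in Lemma~\ref{lem:CK}.
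There is a smooth function $\mu(u)$ for which
$\psi_2=\epsilon+\kappa_u(x)+\mu(u)\eta(x,x)$ satisfies it at $x=0$. Let $N$ be the
corresponding solution. Then $\Ric=\lambda\met$.

\smallskip\noindent\emph{Step 4: the Jacobi equation.}
We have $\met=\epsilon(\dd u+\epsilon\,\dd r)^2+g+O(|y|^2)$, so the Christoffel symbols
vanish on the $u$-axis. Thus $\gamma(t)=(t,0,0)$ is a geodesic, and
$\partial_r-\epsilon\partial_u,\partial_1,\dots,\partial_d$ is a parallel normal frame in
which the metric is $g$. All second derivatives of $\met$ that involve $u$ vanish on the
axis. The Jacobi equation is therefore $y''=\hat Ry$, where $g(\hat Ry,y)$ is the quadratic
part of $\met_{uu}$:
\[
g(\hat Ry,y)=g(Ry,y)+\mu\,\eta(x,x).
\]
By \eqref{eq:trR}, $\tr\hat R=-\epsilon\lambda=\tr R$. Hence $\mu=0$ and $\hat R=R$.
\end{proof}

\begin{teo}\label{thm:einstein}
Let $p,q\ge1$, $p+q\ge3$, $\lambda\in\R$ and $\epsilon=\pm1$. Every $(p,q)$-admissible curve
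is equivalent to the Lagrangian curve of a geodesic $\gamma$ of type $(p,q)$, with
$\met(\dot\gamma,\dot\gamma)=\epsilon$, in a smooth manifold $(M,\met)$ with
$\Ric=\lambda\met$.
\end{teo}
\begin{proof}
Apply Theorem~\ref{thm:abstract}, then Proposition~\ref{prop:trace} with
$\rho\equiv-\epsilon\lambda$, and then Proposition~\ref{prop:kundt}.
\end{proof}

\section{Distribution of multiplicities along a geodesic}\label{sec:mult}

In this section $m:[a,b]\to\{0,\dots,n\}$ is a function with $m(a)=n$, and
$F_j=\{t:m(t)\ge j\}$ for $1\le j\le n$. Recall that every closed subset of $\R$ is the
zero set of a smooth function with values in $\left[0,1\right[$ \cite[Lemma~3.5]{PT}.
Composing with $s\mapsto e^{-1/s}$, we may take this function flat at its zeros.

\begin{teo}\label{thm:main}
The function $m$ is the multiplicity function of a geodesic of type $(p,q)$ if and only if
\begin{equation}\label{eq:main}
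m^*(t)\le\min\{p,\ q,\ m(t),\ n-m(t)\}\qquad\text{for all }t\in[a,b].
\end{equation}
The geodesic can be taken spacelike or timelike. If $p,q\ge1$ and $n\ge3$, it can also be
taken of unit speed in an Einstein manifold with any prescribed Einstein constant.
\end{teo}
\begin{proof}
For a geodesic, $n_0(\Gamma_t)\le\min\{p,q,m(t)\}$ by \eqref{eq:adm}. Adding the two
inequalities in \eqref{eq:adm} gives $m(t)+n_0(\Gamma_t)\le n$. So \eqref{eq:main} follows
from Lemma~\ref{lem:accum}.

Conversely, assume \eqref{eq:main}. Each $F_j$ is closed, since $m^*\le m$. The set
$T=\{m>\min\{p,q\}\}$ has no accumulation point, so it is finite. Let $t\in T$ and
$k=m^*(t)$. Then $t$ is an accumulation point of $F_j$ for $j\le k$, and an isolated point
of $F_j$ for $k<j\le m(t)$. By \eqref{eq:main}, $m(t)-k\le(p-k)+(q-k)$. So we can attach a
sign to each of the latter indices $j$, using at most $p-k$ plus signs and at most $q-k$
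minus signs.

Choose smooth maps $\theta_j:[a,b]\to\R/\pi\mathbb Z$ with zero set $F_j$, such that
$\theta_j(s)=\pm(s-t)$ near $t$ whenever the sign $\pm$ was attached to $j$ at $t$. To
obtain them, start from any smooth map with zero set $F_j$ and modify it near these
finitely many isolated zeros. No new zeros are needed, because the complement of $0$ in the
circle is an interval.

Let $\ell(t)$ be spanned by the vectors $(\sin\theta_j(t)\,e_j,\cos\theta_j(t)\,e_j^*)$,
where $(e_j)$ is the standard basis of $\R^n$. This is a smooth curve in $\Lambda$ with
$\ell(a)=L_0$ and multiplicity function $m$. Its crossing form is diagonal, with entries
$\theta_j'(t)$, $j\le m(t)$. For $t\notin T$, \eqref{eq:adm} holds because
$m(t)\le\min\{p,q\}$. For $t\in T$ the first $k$ entries vanish, and \eqref{eq:adm} holds
by the choice of signs. Theorems~\ref{thm:abstract} and~\ref{thm:einstein} complete the
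proof.
\end{proof}

A Lorentzian manifold is \emph{stationary} if it has a timelike Killing field. Along a
spacelike geodesic, the normal component of that field is a timelike Jacobi field. This
leads to one more restriction on $m$.

\begin{lem}\label{lem:timelike}
Suppose that a Morse--Sturm system with $g$ of type $(n-1,1)$ has a solution $Y$ with
$g(Y,Y)<0$ everywhere. If $t_1<t_2$ both have multiplicity $n$, there is a conjugate
instant in $\left]t_1,t_2\right[$.
\end{lem}
\begin{proof}
Otherwise $U$ is defined on $\left]t_1,t_2\right[$. Put $Z=Y'-UY$ and $\varphi=g(Y,Z)$. Then
$Z'=-UZ$ and $\varphi'=g(Z,Z)$. By \eqref{eq:pole}, $\varphi$ tends to $+\infty$ at $t_1$
and to $-\infty$ at $t_2$. In particular $Z$ is not identically zero, so it never vanishes.
At the first zero of $\varphi$ we have $\varphi'\le0$. But there $Z$ is a nonzero vector
orthogonal to the timelike vector $Y$, so $\varphi'>0$, a contradiction.
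\end{proof}

\begin{teo}\label{thm:static}
Let $n\ge2$. The function $m$ is the multiplicity function of a spacelike geodesic in a
stationary Lorentzian manifold of dimension $n+1$ if and only if
\begin{itemize}
\item[(i)] $m^*\le\min\{1,\ m,\ n-m\}$, and
\item[(ii)] strictly between any two instants with $m=n$ there is an instant with $m>0$.
\end{itemize}
The manifold can be taken to be $\R\times\R^n$ with a static, globally hyperbolic and
geodesically complete metric.
\end{teo}
\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:timelike}. Assume (i) and
(ii). Then $F_j$ is finite for $j\ge2$, and the points of $F_n$ are isolated in the closed
set $F_1$.

Choose smooth functions $\varphi_1,\dots,\varphi_{n-1}$, each equal to $\pm(t-t_0)$ near
each of its zeros $t_0$, such that $\varphi_1$ has zero set $F_n$ and $\varphi_j$ has zero
set $F_j$ for $j\ge2$. Then $r_j=\varphi_j''/\varphi_j$ is smooth.

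Next we construct a smooth function $u$, vanishing near $F_n$, such that
\[
h(t)=\int_a^t(u^2-1)
\]
has zero set $F_1$. Take $f\ge0$ smooth, with zero set $F_1\setminus F_n$, flat at its
zeros and equal to $1$ near $F_n$. By (ii) we can pick a zero of $f$ between any two
consecutive points of $F_n$. Multiply $f\varphi_1$ by a sign that switches exactly at the
chosen zeros. The slopes of $\varphi_1$ at its zeros alternate, so for the right initial
sign we get a smooth $h_0$ with zero set $F_1$ and $h_0=t_0-t$ near each $t_0\in F_n$.

For small $\delta>0$, the function $u_0=(1+\delta h_0')^{1/2}$ is smooth, and it equals
$\sqrt{1-\delta}$ on a short interval on each side of each $t_0\in F_n$. On each such
interval replace $u_0$ by a smooth function with values in $\left[0,1\right[$ that vanishes
near $t_0$, agrees with $u_0$ near the other endpoint, and has the same $L^2$ norm. This
defines $u$. The function $h$ is strictly decreasing on these intervals, and equals
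$\delta h_0$ at their endpoints and outside them. So its zero set is $F_1$.

The function $w=(u\varphi_1)'/\varphi_1$ is smooth. Extend $w$ and the $r_j$ smoothly to
$\R$. In coordinates $(x_0,z,x)\in\R\times\R\times\R^{n-1}$ let
\[
\met=-\beta\,\dd x_0^2+\alpha\,\dd z^2+\sum_{j=1}^{n-1}\dd x_j^2.
\]
Here $\alpha,\beta$ are positive functions of $(z,x)$, equal to $2$ and $1$ outside a
compact set, and given near $[a,b]\times\{0\}$ by
\[
\beta=1+\sqrt2\,w(z)x_1,\qquad\alpha=\beta+1-w(z)^2x_1^2+\sum_jr_j(z)x_j^2.
\]
This metric is static. Causal curves have bounded Euclidean speed with respect to $x_0$, so
the level sets of $x_0$ are Cauchy hypersurfaces. Along any geodesic $\beta\dot x_0$ and the
squared norm of the velocity are constant. Hence the velocity is bounded, and $\met$ is
geodesically complete.

Let $\gamma(t)=(t,t,0)$. Substitute $z=t+\zeta$ and $x_0=z+\tau/\sqrt2$ in the geodesic
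Lagrangian, and expand in $(\zeta,\tau,x)$. The constant term is $1$ and the linear term is
a total derivative, so $\gamma$ is a spacelike geodesic. The quadratic term is
\[
\big(\zeta'-\tau'/\sqrt2\big)^2-(\tau'+wx_1)^2+\sum_j\big(x_j'^2+r_jx_j^2\big),
\]
and its Euler--Lagrange equations are the Jacobi equations. A Jacobi field with two zeros
has $\zeta=\tau/\sqrt2$. The remaining equations are
\[
\tau'+wx_1=c,\qquad x_1''=r_1x_1-cw,\qquad x_j''=r_jx_j\quad(j\ge2),
\]
where $c$ is an arbitrary constant.

For $j\ge2$, the solutions vanishing at $a$ are the multiples of $\varphi_j$. Put
$\psi(t)=-\int_a^tu/\varphi_1$. Substitution shows that the solutions $(x_1,\tau)$ vanishing
at $a$ are spanned by
\begin{equation}\label{eq:solutions}
\varphi_1\cdot(1,-u)\quad(c=0),\qquad\psi\varphi_1\cdot(1,-u)-(0,h)\quad(c=1).
\end{equation}
So the multiplicity of $t$ is the number of functions among
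$h,\varphi_1,\dots,\varphi_{n-1}$ that vanish at $t$. This number is $m(t)$.
\end{proof}

\begin{cor}\label{cor:sets}
Every compact set $F\subset\left]a,b\right]$ is the set of conjugate instants of a
spacelike geodesic
\begin{itemize}
\item[(a)] in a Ricci-flat Lorentzian $4$-manifold, and
\item[(b)] in a static, globally hyperbolic, geodesically complete Lorentzian $3$-manifold.
\end{itemize}
Manifolds as in {\rm(b)} can have degenerate conjugate points, and also nondegenerate ones
that contribute $-1$ to the Maslov index.
\end{cor}
\begin{proof}
Let $m$ be the indicator function of $F$ on $\left]a,b\right]$. Apply
Theorem~\ref{thm:main} with $(p,q)=(2,1)$, and Theorem~\ref{thm:static} with $n=2$. By
Lemma~\ref{lem:accum}, accumulation points of $F$ are degenerate.

For the last assertion, use the metric of the previous proof with $n=2$, $\varphi_1=t-a$
and any smooth $u$ that vanishes near $a$. Let $h(t_1)=0$ with $a<t_1<b$. By
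\eqref{eq:solutions}, there is a Jacobi field $J$ that vanishes at $a$ and $t_1$ and has
$(x_1',\tau')=(-u,1)$ at $t_1$. There $\met(J',J')=u^2-1=h'$. Choose $u$ so that $h$ first
becomes positive and then crosses zero with negative slope. This gives a nondegenerate
conjugate instant of signature $-1$, and the signature of such an instant is its
contribution to the Maslov index (see \cite{MPT,JP}).
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{rem}
Neither hypothesis on $(p,q)$ can be dropped from Theorem~\ref{thm:einstein}. If $n\le2$, a
metric with $\Ric=\lambda\met$ has constant curvature. If $pq=0$ and $\epsilon\lambda>0$,
the argument of Myers' theorem forces a conjugate instant as soon as
$b-a\ge\pi\sqrt{n/(\epsilon\lambda)}$. The sign condition in Proposition~\ref{prop:kundt}
is also needed, since definite Einstein metrics are analytic in normal coordinates
\cite{DK}. That proposition does cover timelike Lorentzian geodesics: in dimension at least
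four, every smooth curve of traceless symmetric matrices is the tidal tensor of a freely
falling observer in some vacuum spacetime.
\end{rem}

\begin{rem}
Along a lightlike geodesic, conjugate points are governed by the Morse--Sturm system
induced on $\dot\gamma^\perp/\R\dot\gamma$, and $\dim M=n+2$. Every Morse--Sturm system
arises in this way along the $u$-axis of the plane wave
$2\,\dd u\,\dd r+g(R(u)x,x)\dd u^2+g$, whose Ricci tensor is $-(\tr R)\dd u^2$. Hence the
characterizations in Theorems~\ref{thm:abstract} and~\ref{thm:main} hold for lightlike
geodesics, with $(p,q)$ the type of this quotient. By Proposition~\ref{prop:trace}, the
metric can be taken Ricci-flat when $p,q\ge1$ and $n\ge3$.
\end{rem}

\begin{rem}
The Einstein metrics of Section~\ref{sec:einstein} are constructed in a neighborhood of the
geodesic, and we do not know whether they can be chosen geodesically complete. In the
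stationary case we have classified the multiplicity functions, but not the equivalence
classes of Lagrangian curves.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BEE} J.~K.~Beem, P.~E.~Ehrlich, K.~L.~Easley, \emph{Global Lorentzian Geometry},
2nd ed., Marcel Dekker, 1996.

\bibitem{CC} P.~T.~Chru\'sciel, W.~Cong, \emph{Gluing variations}, arXiv:2302.06928.

\bibitem{CHPP} A.~Coley, S.~Hervik, G.~Papadopoulos, N.~Pelavas, \emph{Kundt spacetimes},
arXiv:0901.0394.

\bibitem{DK} D.~DeTurck, J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ \textbf{14} (1981), 249--260.

\bibitem{GMPT} F.~Giannoni, A.~Masiello, P.~Piccione, D.~V.~Tausk, \emph{A generalized
index theorem for Morse--Sturm systems and applications to semi-Riemannian geometry},
arXiv:math/9908056.

\bibitem{Hel} A.~D.~Helfer, \emph{Conjugate points on spacelike geodesics or
pseudo-self-adjoint Morse--Sturm--Liouville systems}, Pacific J.\ Math.\ \textbf{164}
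(1994), 321--350.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, 1983.

\bibitem{JMP} M.~A.~Javaloyes, A.~Masiello, P.~Piccione, \emph{Pseudo focal points along
Lorentzian geodesics and Morse index}, arXiv:0711.3032.

\bibitem{JP} M.~A.~Javaloyes, P.~Piccione, \emph{Comparison results for conjugate and focal
points in semi-Riemannian geometry via Maslov index}, Pacific J.\ Math.\ \textbf{243}
(2009), 43--56; arXiv:0808.1358.

\bibitem{LSW} J.~Lewandowski, A.~Szereszewski, P.~Waluk, \emph{Spacetimes foliated by
non-expanding and Killing horizons: higher dimension}, arXiv:1605.07038.

\bibitem{MPT} F.~Mercuri, P.~Piccione, D.~V.~Tausk, \emph{Stability of the focal and
geometric index in semi-Riemannian geometry via the Maslov index}, arXiv:math/9905096.

\bibitem{PT} P.~Piccione, D.~V.~Tausk, \emph{On the distribution of conjugate points along
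semi-Riemannian geodesics}, Comm.\ Anal.\ Geom.\ \textbf{11} (2003), 33--48. Statements are
numbered as in arXiv:math/0011038.

\bibitem{PZ} J.~Podolsk\'y, M.~\v Zofka, \emph{General Kundt spacetimes in higher
dimensions}, arXiv:0812.4928.

\bibitem{RS} J.~Robbin, D.~Salamon, \emph{The Maslov index for paths}, Topology \textbf{32}
(1993), 827--844.

\end{thebibliography}

\end{document}
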